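# A cellular proof of the Borel–Weil theorem for reductive Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo and Bratten realized irreducible representations of a real reductive group on the compactly supported cohomology of invariant open subsets of the flag manifold, assuming that the Matsuki dual orbit closure is smooth. We give a short proof. Filtering the flag manifold by real orbits, as in cellular cohomology, gives a resolution of a finite-dimensional module by standard modules. One subcomplex of this resolution computes both the compactly supported cohomology of an invariant open set and the algebraic local cohomology along the dual closed set. The theorem then follows from Kashiwara's lemma.

## 1. Statement and context

Let $G_0$ be a real reductive group of Harish-Chandra class. Let $\mathfrak g$ be its complexified Lie algebra, $K_0$ a maximal compact subgroup, and $K$ the complexification of $K_0$. Let $X$ be the variety of Borel subalgebras $\mathfrak b_x\subset\mathfrak g$. The roots occurring in $\mathfrak b_x$ are positive, and $\rho$ is their half-sum.

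Fix a $G_0$-equivariant holomorphic line bundle on $X$ whose fibres have weight $\lambda+\rho$. Write $\mathcal O_\lambda$ for its sheaf of holomorphic sections, and $\mathcal L=\mathcal L_\lambda$ for its sheaf of algebraic sections in the Zariski topology. The weight $\lambda$ is integral. **Throughout, $\lambda$ is antidominant:** $\alpha^\vee(\lambda)\le0$ for every positive root $\alpha$. It is *regular* if all these inequalities are strict.

For a $K$-orbit $Q$, let $S_Q$ be the Matsuki dual $G_0$-orbit. Let $I_Q$ be the standard Beilinson–Bernstein module and $J_Q\subset I_Q$ its distinguished submodule, both recalled in §2. The module $J_Q$ is either zero or the unique irreducible submodule of $I_Q$. In the second case, which always holds for regular $\lambda$, the standard module is called *classifying*. We write $M_{\min}$ for the minimal globalization of a Harish-Chandra module $M$.

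The following is the main theorem of Araujo and Bratten, including its extension to singular parameters [AB, Theorem 5.1, Lemma 6.1, Corollary 6.2].

**Theorem A.** *Let $Q$ be a $K$-orbit of codimension $q$ with smooth closure. Let $S=S_Q$, and let $U$ be the smallest $G_0$-invariant open set containing $S$. Then $H^p_c(U,\mathcal O_\lambda)=0$ for $p\ne q$, and restriction*
$$H^q_c(U,\mathcal O_\lambda)\longrightarrow H^q_c(S,\mathcal O_\lambda|_S)\cong (I_Q)_{\min}$$
*is a topological isomorphism onto $(J_Q)_{\min}$. In particular, if $\lambda$ is regular, or more generally if the standard module is classifying, then $H^q_c(U,\mathcal O_\lambda)$ is its unique irreducible submodule.*

We deduce it from a statement that needs no smoothness. For a $K$-invariant set $Y\subset X$, put $Y^\vee=\bigcup_{Q\subset Y}S_Q$.

**Theorem B.** *For every closed $K$-invariant set $Z\subset X$ and every $p$, there is an isomorphism of topological $G_0$-modules*
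$$H^p_c(Z^\vee,\mathcal O_\lambda)\cong H^p_Z(X,\mathcal L)_{\min},$$
*where $H^p_Z$ denotes algebraic local cohomology.*

### Previous work

Hecht and Taylor [HT1] computed the cohomology of a single $G_0$-orbit. Their result identifies $H^q_c(S,\mathcal O_\lambda|_S)$ as a standard module, so it is already needed to state Theorem A. It is the starting point both of [AB] and of this paper. The problem is to pass from single orbits to their union $U$.

The only written proof of Theorem A that I know is the one in [AB]. In addition to the background in §2, it uses:

1. the analytic localization equivalence between derived categories of topological modules and topological sheaves;
2. the structure theorem for the analytic localization of an arbitrary minimal globalization;
3. the comparison theorem for $\mathfrak n$-homology [HT2], together with base change for $\mathcal D$-modules.

It first proves $H^q_c(U,\mathcal O_\lambda)\neq0$ by an induction over orbits. It then computes the analytic localization of $(J_Q)_{\min}$, constructs a morphism from it to the extension by zero of $\mathcal O_\lambda|_U$, and shows stalk by stalk that this morphism is an isomorphism.

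There are also general correspondences between equivariant sheaves and representations, due to Kashiwara–Schmid [KS] and Smithies–Taylor [ST]. Combined with the Riemann–Hilbert correspondence and the Matsuki correspondence for sheaves [MUV], they offer a heavier route to formulas like Theorem B. I therefore claim no priority for that formula.

### What is new

The contribution is the argument of §3. It passes from single orbits to all invariant open sets using only long exact sequences and the algebraic Beilinson–Bernstein theory. It invokes none of items 1–3 and none of the correspondences just mentioned, and it needs no separate nonvanishing argument. From the single-orbit theorem, which we quote and do not reprove, it needs only an abstract isomorphism for each orbit. No compatibility between different orbits is assumed, and no differential is computed.

The model is Kempf's Grothendieck–Cousin complex [Ke]; see [Co, Pe] for recent uses on the algebraic side. Long exact sequences for unions of real orbits were used in [Br2, AB] to prove vanishing below degree $q$. Our two finishing steps, Jantzen–Zuckerman translation (§4) and Kashiwara's lemma (§5), are standard and also occur in [AB]. We give both arguments in full.

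## 2. Background

These are the results used to prove Theorems A and B. All of them predate [AB] and are also used there.

**(F1) Matsuki duality** [Ma1, Ma2]. The map $Q\mapsto S_Q$ is a bijection between the finite sets of $K$-orbits and $G_0$-orbits, and it reverses the closure order.

Consequently $Z\mapsto Z^\vee$ is an inclusion-preserving bijection from closed $K$-invariant sets to open $G_0$-invariant sets. In particular, $(\overline Q)^\vee$ is the smallest invariant open set containing $S_Q$.

**(F2) Algebraic localization** [BB, Mi]. Let $\mathcal D$ be the sheaf of algebraic differential operators on $\mathcal L$. Quasi-coherent $\mathcal D$-modules have no higher cohomology on $X$. For regular $\lambda$, the functor $\Gamma(X,-)$ is an equivalence from $K$-equivariant coherent $\mathcal D$-modules to Harish-Chandra modules with infinitesimal character $\lambda$.

**(F3) Kashiwara's lemma** [HTT, §§1.6–1.7]. Let $j:Y\to X'$ be a closed embedding of a smooth variety of pure codimension $q$ into a Zariski open set $X'\subset X$. On $X'$, the local cohomology sheaves $\mathcal H^p_Y(\mathcal L)$ vanish for $p\neq q$, and $\mathcal H^q_Y(\mathcal L)=j_+j^*\mathcal L$ canonically. This $\mathcal D$-module is irreducible if $Y$ is connected.

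**(F4) Standard modules** [BB, HMSW, Mi]. Let $i:Q\to X$ be a $K$-orbit of codimension $q$. It is closed in the open set $X_Q=X\setminus(\overline Q\setminus Q)$. Let $u:X_Q\to X$ be the inclusion, and put $\mathcal B_Q=\mathcal H^q_Q(\mathcal L|_{X_Q})$. The standard sheaf is
$$\mathcal I_Q=i_+i^*\mathcal L=u_*\mathcal B_Q .$$
Since $i$ is affine, $R^pu_*\mathcal B_Q=0$ for $p>0$. The sheaf $\mathcal I_Q$ has a unique irreducible $K$-equivariant $\mathcal D$-submodule $\mathcal J_Q$. The modules $I_Q=\Gamma(X,\mathcal I_Q)$ and $J_Q=\Gamma(X,\mathcal J_Q)$ have the properties stated in §1.

**(F5) Minimal globalization** [Sch, KS]. The functor $M\mapsto M_{\min}$ is exact and commutes with tensoring by finite-dimensional representations. The space $M_{\min}$ is dual nuclear Fréchet (DNF), and $M$ is its dense subspace of $K_0$-finite vectors.

Finite sums, closed subspaces and Hausdorff quotients of DNF spaces are DNF, and the open mapping theorem holds for them. Thus a complex of minimal globalizations and continuous $G_0$-maps has the form $M^\bullet_{\min}$, where $M^\bullet$ is its $K_0$-finite part. Its cohomology is $H^p(M^\bullet)_{\min}$ as a topological module.

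**(F6) Topology on cohomology** [HT1]; see also [Br2, §3]. For a locally closed $G_0$-invariant set $A\subset X$, abbreviate
$$h^p(A)=H^p_c(A,\mathcal O_\lambda|_A).$$
This space is topologized as the cohomology of a Čech complex of DNF spaces, which is functorial in the extension by zero of $\mathcal O_\lambda|_A$. Both $G_0$ and $\mathfrak g$ act on it. When it is Hausdorff, the second action is the derivative of the first. For $W\subset A$ open and invariant, the usual long exact sequence
$$\cdots\to h^p(W)\to h^p(A)\to h^p(A\setminus W)\to h^{p+1}(W)\to\cdots$$
consists of continuous equivariant maps.

**(F7) A single orbit** [HT1]; see also [Br1]. If $\lambda$ is regular and $Q$ has codimension $q$, then $h^p(S_Q)=0$ for $p\ne q$, and $h^q(S_Q)\cong(I_Q)_{\min}$.

## 3. Proof of Theorem B for regular $\lambda$

Let $Z$ be closed and $K$-invariant, and put $U=Z^\vee$.

### Step 1. The cellular complex of $U$

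Let $U_p$ be the union of the orbits $S_Q$ with $Q\subset Z$ and $\operatorname{codim}Q\ge p$. By (F1),
$$U=U_0\supset U_1\supset\cdots\supset U_{\dim X+1}=\varnothing$$
is a filtration by open sets. If $Q\subset Z$ has codimension $p$, then $S_Q\cup U_{p+1}$ is also open by (F1). Hence $U_p\setminus U_{p+1}$ is the topological disjoint union of these orbits $S_Q$. By (F7), its cohomology is concentrated in degree $p$, where it equals
$$C^p(U):=\bigoplus_{Q\subset Z,\ \operatorname{codim}Q=p}h^p(S_Q).$$

The long exact sequence shows that $h^r(U_{p+1})\to h^r(U_p)$ is bijective unless $r\in\{p,p+1\}$. Iterating gives $h^p(U_{p+1})=0$ and $h^{p+1}(U_p)\cong h^{p+1}(U)$. The remaining part of the sequence is therefore
$$0\to h^p(U_p)\xrightarrow{a^p}C^p(U)\xrightarrow{b^p}h^{p+1}(U_{p+1})\xrightarrow{e^{p+1}}h^{p+1}(U)\to0. \tag{1}$$
Here $a^p$ is restriction and $e^p$ is extension by zero, with $e^0=\mathrm{id}$.

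Put $d^p=a^{p+1}b^p$. By (1), this makes $C^\bullet(U)$ a complex, with $\ker d^p=\operatorname{im}a^p$ and $\operatorname{im}d^{p-1}=a^p(\ker e^p)$. Thus
$$h^p(U)\cong H^p(C^\bullet(U)). \tag{2}$$

This isomorphism is topological. Indeed, $a^p$ is a continuous injection into a Hausdorff space, so $h^p(U_p)$ is Hausdorff and hence DNF. By the open mapping theorem, $a^p$ is a homeomorphism onto $\ker d^p$. The surjection $e^p$ is induced by a continuous map $E^\bullet\to F^\bullet$ of DNF complexes. The resulting map $\ker d_E^p\oplus F^{p-1}\to\ker d_F^p$ is onto and hence open, so $e^p$ is open.

For each $Q$, fix any isomorphism as in (F7). The $K_0$-finite part of $C^\bullet(U)$ is then a complex $M^\bullet(U)$ with terms
$$M^p(U)=\bigoplus_{Q\subset Z,\ \operatorname{codim}Q=p}I_Q .$$
By (2) and (F5),
$$h^p(U)\cong H^p(M^\bullet(U))_{\min}. \tag{3}$$

The same construction applies to $X$ itself, and $U_p=U\cap X_p$. Extension by zero maps the long exact sequence of $(U_p,U_{p+1})$ to that of $(X_p,X_{p+1})$. Therefore:

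$$M^\bullet(U)\text{ is the subcomplex of }M^\bullet(X)\text{ formed by the summands }I_Q\text{ with }Q\subset Z. \tag{4}$$

### Step 2. The complex of $X$ gives a resolution of $\mathcal L$

Since $X$ is projective, GAGA gives $h^p(X)=H^p(X,\mathcal L)$. This vanishes for $p>0$ by (F2). So (3), applied to $X$, gives an exact sequence of Harish-Chandra modules
$$0\to\Gamma(X,\mathcal L)\to M^0(X)\to M^1(X)\to\cdots .$$
By the equivalence in (F2), it is the sequence of global sections of an exact sequence of $K$-equivariant $\mathcal D$-modules
$$0\to\mathcal L\to\mathcal M^0\to\mathcal M^1\to\cdots,\qquad \mathcal M^p=\bigoplus_{\operatorname{codim}Q=p}\mathcal I_Q. \tag{5}$$

### Step 3. Take sections supported in $Z$

For every $K$-orbit $Q$, we claim that
$$H^r_Z(X,\mathcal I_Q)=\begin{cases}I_Q&\text{if }r=0\text{ and }Q\subset Z,\\ 0&\text{otherwise.}\end{cases} \tag{6}$$

If $Q\subset Z$, then $\mathcal I_Q$ is supported in $Z$. Hence $H^r_Z(X,\mathcal I_Q)=H^r(X,\mathcal I_Q)$, and (F2) applies.

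Otherwise $Q\cap Z=\varnothing$. By (F4),
$$H^r_Z(X,\mathcal I_Q)=H^r_{Z\cap X_Q}(X_Q,\mathcal B_Q).$$
This is zero by excision, because $\mathcal B_Q$ vanishes on the open neighbourhood $X_Q\setminus Q$ of $Z\cap X_Q$. This proves (6).

By (6), the resolution (5) is acyclic for $\Gamma_Z(X,-)$. So $\Gamma_Z(X,\mathcal M^\bullet)$ computes the $(\mathfrak g,K)$-modules $H^p_Z(X,\mathcal L)$. Again by (6), it is the subcomplex of $\Gamma(X,\mathcal M^\bullet)=M^\bullet(X)$ formed by the summands $I_Q$ with $Q\subset Z$. Comparing with (4), we obtain
$$\Gamma_Z(X,\mathcal M^\bullet)=M^\bullet(U).$$
Now (3) reads $h^p(U)\cong H^p_Z(X,\mathcal L)_{\min}$. ∎

## 4. Singular parameters

This section is not needed when $\lambda$ is regular.

Let $G$ be the complex adjoint group of $\mathfrak g$, and let $F$ be its irreducible representation of highest weight $2\rho$. Since $G_0$ is of Harish-Chandra class, it maps to $G$. For $\beta$ in the root lattice, let $\mathcal O_{\lambda-\beta}$ be the twist of $\mathcal O_\lambda$ by the $G$-homogeneous line bundle of fibre weight $-\beta$. The parameter $\lambda'=\lambda-2\rho$ is regular and antidominant.

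A Borel-stable flag in $F$ gives an equivariant filtration of $\mathcal O_{\lambda'}\otimes F$. Its quotients are the sheaves $\mathcal O_{\lambda-\beta}$ with $\beta=2\rho-\nu$, where $\nu$ runs over the weights of $F$ with multiplicity. The highest weight gives the subsheaf $\mathcal O_\lambda$. Every other $\beta$ is a nonzero sum of positive roots.

The Casimir element $\Omega$ of $[\mathfrak g,\mathfrak g]$, shifted by a constant, acts on $\mathcal O_\xi$ by $|\xi|^2$, where norms are taken on the semisimple part. For each $\beta\neq0$ above, antidominance gives
$$|\lambda-\beta|^2-|\lambda|^2=|\beta|^2-2(\lambda,\beta)>0 .$$
We may therefore form the product, with multiplicities,
$$P=\prod_{\beta\ne0}\frac{\Omega-|\lambda-\beta|^2}{|\lambda|^2-|\lambda-\beta|^2}.$$
It maps $\mathcal O_{\lambda'}\otimes F$ into $\mathcal O_\lambda$ and is the identity on $\mathcal O_\lambda$. So it is a continuous equivariant projection onto $\mathcal O_\lambda$. In the same way it projects $\mathcal L_{\lambda'}\otimes F$ onto $\mathcal L_\lambda$.

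Let $Y$ be a closed $K$-invariant set or a $K$-orbit. Cohomology preserves direct summands, so
$$
\begin{aligned}
H^p_c(Y^\vee,\mathcal O_\lambda)&=P\big(H^p_c(Y^\vee,\mathcal O_{\lambda'})\otimes F\big),\\
H^p_Y(X,\mathcal L_\lambda)&=P\big(H^p_Y(X,\mathcal L_{\lambda'})\otimes F\big).
\end{aligned}\tag{7}
$$
By (F5), the functor $P(-\otimes F)$ commutes with minimal globalization. Hence an isomorphism
$$H^p_c(Y^\vee,\mathcal O_\xi)\cong H^p_Y(X,\mathcal L_\xi)_{\min} \tag{8}$$
for $\xi=\lambda'$ yields one for $\xi=\lambda$. Taking $Y=Z$ completes the proof of Theorem B. ∎

We can also take $Y=Q$, an orbit of codimension $q$. By (F3) and (F4),
$$H^p_Q(X,\mathcal L)=H^{p-q}(X_Q,\mathcal B_Q)=H^{p-q}(X,\mathcal I_Q),$$
which is $I_Q$ for $p=q$ and zero otherwise. Thus (8) for $Y=Q$ is exactly the assertion of (F7). So (F7) also holds for singular $\lambda$.

## 5. Proof of Theorem A

Put $Z=\overline Q$, so that $U=Z^\vee$ by (F1). Since $Z$ is smooth, (F3) shows that the only nonzero local cohomology sheaf of $\mathcal L$ along $Z$ is $\mathcal H=\mathcal H^q_Z(\mathcal L)$.

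Also by (F3), $\mathcal H$ is a direct sum of irreducible $\mathcal D$-modules with disjoint supports, one for each connected component of $Z$. The group $K$ permutes the components transitively, so $\mathcal H$ is irreducible as an equivariant module. The restriction map $\mathcal H\to u_*(\mathcal H|_{X_Q})=\mathcal I_Q$ is nonzero, so it identifies $\mathcal H$ with $\mathcal J_Q$. Theorem B and (F2) now give
$$h^p(U)\cong H^{p-q}(X,\mathcal J_Q)_{\min}=\begin{cases}(J_Q)_{\min}&\text{if }p=q,\\0&\text{if }p\ne q.\end{cases}$$

It remains to identify the restriction map $h^q(U)\to h^q(S)$. We have $U=U_q$ and $S=U_q\setminus U_{q+1}$. For regular $\lambda$, the restriction is therefore the injection $a^q$ of (1). For singular $\lambda$, it is a direct summand of $a^q\otimes\mathrm{id}_F$ for $\lambda'$, by (7), so it is again injective.

By (F5), it is the minimal globalization of an injection $J_Q\to I_Q$. The image of this injection is $J_Q$, because $J_Q$ is either zero or the unique irreducible submodule of $I_Q$. ∎

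## 6. A complement: the exact hypothesis

Theorem B also shows how far smoothness can be weakened. This section uses the Riemann–Hilbert correspondence and plays no part in the proofs above.

Recall that a variety $Z$ of pure dimension $d$ is *rationally smooth*, that is, a rational homology manifold, if and only if its intersection complex $IC_Z$ is isomorphic to $\mathbb C_Z[d]$ [BM].

**Corollary C.** *Let $\lambda$ be regular, let $Q$ be any $K$-orbit, and put $q=\operatorname{codim}Q$ and $U=(\overline Q)^\vee$. Then $\overline Q$ is rationally smooth if and only if $H^p_c(U,\mathcal O_\lambda)$ vanishes for $p\ne q$ and is irreducible for $p=q$.*

*Proof.* Put $Z=\overline Q$ and $d=\dim Z$. Since $Z\setminus Q$ has codimension greater than $q$, we have $\mathcal H^q_{Z\setminus Q}(\mathcal L)=0$. So restriction embeds $\mathcal H^q_Z(\mathcal L)$ in $\mathcal I_Q$, and its image contains $\mathcal J_Q$.

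By (F2), $H^p_Z(X,\mathcal L)=\Gamma(X,\mathcal H^p_Z(\mathcal L))$. By Theorem B and (F2), the cohomological condition therefore says that $\mathcal H^p_Z(\mathcal L)=0$ for $p\neq q$ and $\mathcal H^q_Z(\mathcal L)=\mathcal J_Q$. These modules have finite length, so this is equivalent to $R\underline\Gamma_Z(\mathcal L)[q]\cong\mathcal J_Q$ in the derived category of $\mathcal D$-modules.

After untwisting by $\mathcal L$, the Riemann–Hilbert equivalence [HTT, Chapters 7–8] sends the left side to the Verdier dual of $\mathbb C_Z[d]$. It sends the right side to $IC_Z$, which is self-dual. The condition is thus equivalent to $\mathbb C_Z[d]\cong IC_Z$. ∎

For example, let $G_0=SO(5,\mathbb C)$. The $K$-orbit closures are fibre bundles over the flag variety of $SO(5,\mathbb C)$, and their fibres are the Schubert varieties. One Schubert variety is a $\mathbb P^1$-bundle over a tangent hyperplane section of the three-dimensional quadric. That section is a quadric cone, whose only singularity is $\mathbb C^2/\{\pm1\}$.

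The corresponding orbit closure is singular but rationally smooth, so $H^1_c(U,\mathcal O_\lambda)$ is irreducible for regular $\lambda$. Smoothness is therefore not necessary, contrary to a parenthetical remark in the introduction of the arXiv version of [AB].
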